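\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\hS}{\widehat S}
\newcommand{\Lie}{\mathsf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\st}{\mathbin{\#}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

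\title{Covariant Fock representations of dynamical C*-algebras\\
with kinetic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchholz and Fredenhagen represented on Fock space the dynamical C*-algebra
generated by the at most quadratic perturbations of a scalar field. They
restricted the kinetic terms by a condition which singles out a time
direction, and asked whether the phases of the scattering operators can be
chosen Poincar\'e invariant. It is shown that they can, and that the
restriction is unnecessary. The representation constructed here covers all
globally hyperbolic, compactly supported perturbations of Minkowski space, for
every mass $m\ge0$ and dimension $d>2$. It is covariant under the full
Poincar\'e group, invariant under all compactly supported diffeomorphisms, and
continuous in the perturbation. The original theorem is also extended to
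arbitrary globally hyperbolic spacetimes and pure quasifree Hadamard states.

\medskip\noindent
\textbf{Keywords:} dynamical C*-algebras, causal phases, Poincar\'e
covariance, stress tensor
\end{abstract}

\section{Introduction}

In the approach of Buchholz and Fredenhagen \cite{BF1}, a Lagrangian
determines a C*-algebra generated by unitaries $S(F)$. The label $F$ is a
compactly supported perturbation of the action, and $S(F)$ stands for the
scattering operator which it produces. The generators obey a form of the field
equation and the rule
\be\label{e.fac}
S(P+N)\,S(N)^{-1}S(Q+N)=S(P+Q+N)
\ee
whenever $P$ is later than $Q$. If $N$ changes the kinetic term, ``later''
refers to the light cones of the perturbed metric.

For perturbations of degree at most two, the classical scattering maps are
unitarily implemented on Fock space \cite{Di,Wa}, and the implementers satisfy
\eqref{e.fac} up to phases. The main result of \cite{BF2}, Theorem~6.2 there,
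states that on Minkowski space these phases can be removed. It is confined to
metrics for which a fixed coordinate $x^0$ remains a temporal function, a class
which is not Lorentz invariant. It leaves out the massless field in three
dimensions, and its proof takes Haag duality for the perturbed fields as
given. The phases come from Tychonoff's theorem, which gives no control on
their continuity. Whether they can be chosen Poincar\'e invariant is posed as
an open problem at the end of \cite[Sec.~6]{BF2}.

Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR} have since defined the
abstract algebras for all globally hyperbolic perturbations of the metric. The
closest later work on representations known to us is due to Strohmaier
\cite{St}. He proves implementability and smoothness for metric perturbations
of any globally hyperbolic spacetime, in the Fock space of any pure quasifree
Hadamard state. He works on the connected component of the reference metric
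and obtains \eqref{e.fac} up to a phase.

In the present article we solve the covariance problem. Our main result,
Theorem~\ref{t.main}, provides a Poincar\'e covariant Fock representation in
which \eqref{e.fac} holds exactly for \emph{all} globally hyperbolic, compactly
supported perturbations of Minkowski space. They need not be deformable to the
flat metric. The scattering operators are invariant under all compactly
supported diffeomorphisms and depend continuously on the perturbation, and
their derivatives are given by the renormalized stress tensor. All values
$m\ge0$, $d>2$ are covered, and Haag duality is not used. On the way we extend
the theorem of \cite{BF2} to arbitrary globally hyperbolic spacetimes
(Theorem~\ref{t.curved}).

We fix the phases by Schwinger's action principle. For fermions in external
gauge fields, the idea of determining them by parallel transport or from the
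current appears in \cite{LM,DM}. It meets a local and a global obstruction,
which are interpreted as anomalies in \cite{SZ}. Hollands and Wald \cite{HW}
showed in perturbation theory that conservation of the stress tensor removes
the local obstruction. Proposition~\ref{p.flat} is the counterpart of their
result, with a proof suited to our setting; its use of translations is close to
work of Anderson and Pohjanpelto \cite{AP} on the inverse problem of the
calculus of variations. To remove the global obstruction we let each
perturbation be followed by its mirror image, a device familiar from
reflection positivity. The doubled spacetime is diffeomorphic to one in the
class of \cite{BF2}. Since the phases of bosonic implementers lift to real
numbers, its phase can then be divided by two.

Sections 2 and 3 describe the classical theory and the algebra. Section 4
treats the stress tensor and its dependence on parameters, and Sec.~5 the
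implementers. The local obstruction is removed in Sec.~6 and the global one in
Sec.~7. Conclusions follow, and the facts needed from Lorentzian geometry are
proved in an appendix.

\section{Classical field theory}

Let $M$ be a connected manifold of dimension $d>2$. A \emph{background} is a
pair $b=(g,V)$, where $g$ is a time oriented, globally hyperbolic metric of
signature $(+,-,\dots,-)$ and $V$ is a real smooth function. With $\mu_g$ the
volume density, its Lagrangian and field operator are
\[
\Lc_b[\phi]=\tfrac12\big(g^{-1}(d\phi,d\phi)-V\phi^2\big)\mu_g\,,\qquad
K_b=-\mu_g(\Box_g+V)\,.
\]
Since $d>2$, the coefficients of $\Lc_b$ determine $b$ pointwise. We write
$\Ec_0$ for the real test functions, $\Dc$ for the real test densities and
$\langle\cdot,\cdot\rangle$ for the pairing of functions and densities. The
retarded and advanced inverses of $K_b$ are $\Delta^b_R,\Delta^b_A$, and
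$\Delta^b\doteq\Delta^b_R-\Delta^b_A$, cf.\ \cite{BGP}.

We fix a reference background $b_*$ and omit its label. Let $\Bc$ be the set of
all backgrounds which agree with $b_*$, time orientation included, outside some
compact set. For $b\in\Bc$ we put $P_b\doteq K_b-K$. The words \emph{early}
and \emph{late} refer to the past, respectively future, of a Cauchy surface
lying before, respectively after, the compact sets in question.

A smooth function is \emph{temporal} if its differential is positive on future
directed causal vectors. It is \emph{Cauchy temporal} if, in addition, it maps
every inextendible causal curve onto $\RR$. Given a Cauchy temporal function
$t$ of $b_*$, let $\Bc_t\subset\Bc$ consist of the backgrounds for which $t$ is
temporal. In a fixed splitting $M\simeq\RR\times t^{-1}(0)$, this set is convex
in the variables lapse, shift, spatial metric and $V$, cf.\
Lemma~\ref{l.cauchy}(a). \emph{Segments} in $\Bc_t$ always refer to these
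variables. For Minkowski space, $\Bc_{x^0}$ is the class admitted in
\cite{BF2}.

A \emph{smooth family} $b_s$ has finitely many parameters, is jointly smooth in
$(s,x)$ and, locally in $s$, agrees with $b_*$ outside a fixed compact set. By
Lemma~\ref{l.cauchy}(a), it has locally in $s$ a common Cauchy temporal
function. For the same reason $b+sX\in\Bc$ for any compactly supported
variation $X=(\dot g,\dot V)$ and small $s$. Functions and forms on $\Bc$ are
called smooth if they are smooth on all smooth families; the usual calculus
applies to them \cite{KM}. We write $\partial_X$ for the derivative in the
direction $X$ and put $K_X\doteq\partial_XK_b$.

Propagators depend smoothly on parameters. More precisely, if $f_s(x,y)$ is
jointly $C^k$ and vanishes for early $x$, then the application of
$\Delta^{b_s}_R$ in $x$ gives a jointly $C^{k'}$ function, where $k'\to\infty$
as $k\to\infty$. This standard fact follows from the energy estimates on
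differentiating the equation in $s$ and $y$. It holds likewise for
$\Delta_A^{b_s}$ and for the Cauchy problem.

As in \cite[Secs.~4, 5]{BF2}, we use the following bijections of $\Dc$:
\be\label{e.T}
A_b\doteq K\Delta^b_A=1-P_b\Delta_A^b\,,\qquad
R_b\doteq K\Delta^b_R=1-P_b\Delta_R^b\,,\qquad T_b\doteq R_bA_b^{-1}\,.
\ee
Here $A_b^{-1}=K_b\Delta_A$, and
$\langle A_bf,\Delta A_bh\rangle=\langle f,\Delta^bh\rangle
=\langle R_bf,\Delta R_bh\rangle$. In terms of the compactly supported kernel
$L_b\doteq P_b-P_b\Delta^b_RP_b$ and its transpose, one has $T_b=1-L_b\Delta$
and $T_b^{-1}=1+L_b^{\rm t}\Delta$. From
$\partial_X\Delta^b_{R,A}=-\Delta^b_{R,A}K_X\Delta^b_{R,A}$ one obtains
\be\label{e.var}
\partial_XA_b=-A_bK_X\Delta^b_A\,,\qquad
T_b^{-1}(\partial_XT_b)A_b=-A_bK_X\Delta^b\,.
\ee

We regard $T_b$ as a symplectic map on $\Dc/K\Ec_0$. Under $f\mapsto\Delta f$
it becomes the classical scattering map: if a solution for $K_b$ agrees with
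$\Delta f$ at early times, it agrees with $\Delta T_bf$ at late times. Hence
$T_{\psi^*b}=T_b$ for every compactly supported diffeomorphism $\psi$.

\medskip\noindent
\textbf{Definition:} Four backgrounds $b_{ij}\in\Bc$, $i,j\in\{0,1\}$, form a
\emph{causal quadruple} if they have a common smooth spacelike Cauchy surface
$\Sigma$ such that $b_{0j}=b_{1j}$ near the closed past of $\Sigma$ and
$b_{i0}=b_{i1}$ near its closed future.

\medskip
The evolution up to $\Sigma$ then depends only on $j$, and the subsequent
evolution only on $i$. Thus
\be\label{e.Tfac}
T_{b_{11}}=T_{b_{10}}T_{b_{00}}^{-1}T_{b_{01}}\,.
\ee

\section{The dynamical algebra}

We consider the functionals $F=(c,f,b)$ given by
\[
F[\phi]=c+\langle f,\phi\rangle+\tfrac12\langle\phi,P_b\phi\rangle\,,\qquad
c\in\RR\,,\ f\in\Dc\,,\ b\in\Bc\,.
\]
The support of a functional is the union of the supports of its linear and
quadratic coefficients. For $\phi_0\in\Ec_0$ put
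$F^{\phi_0}[\phi]\doteq F[\phi+\phi_0]$ and
$\delta\Lc(\phi_0)[\phi]\doteq\langle K\phi_0,\phi\rangle
+\frac12\langle\phi_0,K\phi_0\rangle$.

\medskip\noindent
\textbf{Definition:} The algebra $\fA$ is the universal C*-algebra generated by
unitaries $S(F)$, with $S(c)=e^{ic}1$ for constants, subject to
\begin{itemize}
\item[(i)] $S(F)=S(F^{\phi_0}+\delta\Lc(\phi_0))$ for $\phi_0\in\Ec_0$;
\item[(ii)] relation \eqref{e.fac}, whenever its four arguments are functionals
of the above kind and $\supp P$ does not meet the causal past of $\supp Q$ for
the background of $N$.
\end{itemize}
The algebra $\fA_t$ is defined in the same way with $\Bc_t$ in place of $\Bc$.

\medskip
These are the relations of \cite{BF2,BDFR}. For Minkowski space, $\fA_{x^0}$ is
the algebra $\fA_2$ of \cite[Thm.~6.2]{BF2}. Its Weyl operators are
$W(f)=S(\frac12\langle f,\Delta_Rf\rangle,f,b_*)$, with relations
\[
W(f)W(h)=e^{-\frac i2\langle f,\Delta h\rangle}W(f+h)\,,\qquad W(K\phi_0)=1\,.
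\]
We write $S(b)$ for $S(0,0,b)$. The next lemma reduces the construction of
representations to these operators. Formula \eqref{e.lin} is taken from
\cite[Sec.~5]{BF2}.

\begin{lemma}\label{l.lin}
In a representation of the Weyl relations, let $S(b)$, $b\in\Bc$, be unitaries
with $S(b_*)=1$ and $S(b)W(f)S(b)^{-1}=W(T_bf)$. Suppose that
$S(b_{11})=S(b_{10})S(b_{00})^{-1}S(b_{01})$ for all causal quadruples. Then
\be\label{e.lin}
S(c,f,b)\doteq e^{i(c-\frac12\langle f,\Delta^b_Rf\rangle)}S(b)\,W(A_bf)
=e^{i(c-\frac12\langle f,\Delta^b_Rf\rangle)}W(R_bf)\,S(b)
\ee
defines a representation of $\fA$. The same holds for $\Bc_t$ and $\fA_t$.
\end{lemma}

\begin{proof}
The substitution in (i) leaves $b$ fixed and adds $K_b\phi_0$ to $f$. It adds
$\langle f,\phi_0\rangle+\frac12\langle\phi_0,K_b\phi_0\rangle$ both to $c$ and
to $\frac12\langle f,\Delta^b_Rf\rangle$. Since $A_bK_b\phi_0=K\phi_0$,
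relation (i) holds.

For (ii) write $N+iP+jQ=(c_{ij},f_{ij},b_{ij})$, $i,j\in\{0,1\}$. By
Lemma~\ref{l.cauchy}(c), the $b_{ij}$ form a causal quadruple whose surface
$\Sigma$ separates $\supp P$ from $\supp Q$. Apply (i) with
$\phi_0=-\chi\Delta_R^{b_{00}}f_{00}$, where $\chi=1$ near $\Sigma$ and $\chi$
has support in a time slab which misses $\supp P\cup\supp Q$. This changes only
$N$ and makes its linear part vanish near $\Sigma$. So we may assume that
$f_{ij}=f^+_i+f^-_j$, with $f_i^+$ supported after and $f_j^-$ before $\Sigma$.

For $b=b_{ij}$ one has $\langle f^-_j,\Delta^b_Rf_i^+\rangle=0$. The mixed term
in the exponent of \eqref{e.lin} therefore cancels the phase in the Weyl
relations, and
\[
S(c_{ij},f_{ij},b)=e^{ic_{ij}}
\Big(e^{-\frac i2\langle f_i^+,\Delta^b_Rf_i^+\rangle}W(R_bf_i^+)\Big)\,S(b)\,
\Big(e^{-\frac i2\langle f_j^-,\Delta^b_Af_j^-\rangle}W(A_bf_j^-)\Big)\,.
\]
The first bracket depends only on $i$ and the second only on $j$. Since
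$c_{11}=c_{10}-c_{00}+c_{01}$, relation (ii) follows from the hypothesis.
\end{proof}

\section{The renormalized stress tensor}

Let $\Nc_\pm$ be the two halves of the bundle of nonzero null covectors. A
\emph{Hadamard function} for $b$ is a distributional bisolution with symmetric
real part, imaginary part $\Delta^b/2$ and wave front set in
$\Nc_+\times\Nc_-$. The signs are chosen so that the Minkowski vacuum
qualifies. A Hadamard function is smooth at causally unrelated pairs of points,
and two of them differ by a smooth, real, symmetric kernel \cite{Ra,SV}.

Let $\sigma$ be the squared geodesic distance, positive at spacelike
separation, and fix a length $\ell>0$. Near the diagonal, the truncated
Hadamard parametrix is
\[
H^n_b=\sum_{0\le k<d/2-1}u_k\,\sigma^{k+1-d/2}
+\sum_{k=0}^nv_k\,\sigma^k\log(\sigma/\ell^2)
\quad\text{or}\quad H_b^n=\sum_{k=0}^nu_k\,\sigma^{k+1-d/2}
\]
for even and odd $d$, respectively, with the usual $i0$ prescription. We use
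the following known facts \cite{KW,Ra,SV,Mo2}.
\begin{itemize}
\item[(H1)] The coefficients solve transport equations along geodesics. They
are therefore local and covariant in $b$, and smooth on smooth families. They
are symmetric in their two arguments \cite{Mo1}.
\item[(H2)] Applying $K_b$ to either argument of $H_b^n$ gives a smooth
function plus a smooth multiple of $\sigma^n\log\sigma$, respectively
$\sigma^{n+1-d/2}$. The smooth factors are differential expressions in $\sigma$
and the coefficients.
\item[(H3)] For each $k$ and large $n$, any Hadamard function differs from
$H^n_b$ by a $C^k$ function near the diagonal.
\item[(H4)] For large $n$ one has
$d_y(\Box_g+V)_x\re H^n_b(x,y)|_{y=x}=d\kappa_b(x)$. Here $\kappa_b=0$ for odd
$d$, and $\kappa_b(x)$ is a universal multiple of $v_1(x,x)$ for even $d$
\cite[Lemma~2.1]{Mo2}.
\end{itemize}

Let $\Lambda$ be a Hadamard function for $b_*$. Then
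$\Lambda_b\doteq\Lambda(A_b\,\cdot,A_b\,\cdot)$ agrees with $\Lambda$ at early
times and with $\Lambda(T_b^{-1}\cdot,T_b^{-1}\cdot)$ at late times. It is a
Hadamard function for $b$, since this property propagates \cite{FSW,KW,SV}. We
repeat the propagation argument of these references in order to control
parameters.

\begin{lemma}\label{l.had}
Let $b_s$ be a smooth family.
\begin{itemize}
\item[(a)] Given $k$ and a point $(s_0,x_0,x_0)$, the kernel
$\Lambda_{b_s}-H^n_{b_s}$ is jointly $C^k$ in $(s,x,y)$ near that point for all
large $n$.
\item[(b)] The kernel $\Lambda(T_{b_s}^{-1}\cdot,T_{b_s}^{-1}\cdot)-\Lambda$ is
jointly smooth in $(s,x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a sequence of kernels $u^n_s(x,y)$ regular if, locally and for each $k$,
it is jointly $C^k$ for large $n$. Restrict $s$ to a small compact neighborhood
of $s_0$. The $b_s$ then have a common Cauchy temporal function $t$ and agree
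with $b_*$ outside a compact set $C\subset\{a_0+1<t<a_1-1\}$. Let $C'$ be any
compact set whose chronological past $I_-(C')$ for $b_*$ contains $C$, and put
$\Oc\doteq I_-(C')\cap\{t>a_0\}$. This set is relatively compact, and past
directed causal curves of $b_s$ can leave it only through $t=a_0$. We write
$\Oc(a,a')\doteq\Oc\cap\{a<t<a'\}$.

Distances refer to an auxiliary Riemannian metric. Choose $r>0$ so small that
all $H^n_{b_s}$ are defined for points of $\Oc$ at distance less than $3r$. Let
$\zeta(x,y)$ be smooth, equal to $1$ at distance at most $r$ and to $0$ at
distance at least $2r$. Choose $\delta>0$ so small that causal curves in any
slab $\Oc(a,a+3\delta)$ have length less than $r$. On $\Oc(a,a+3\delta)^2$ one
then has $\sigma>0$ on the support of $d\zeta$. By (H1) and (H2), applying
$K_{b_s}$ to either argument of
\[
u^n_s\doteq\Lambda_{b_s}-\zeta H^n_{b_s}
\]
gives a regular sequence there.

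Suppose that $u^n_s$ is regular on $\Oc(a,a+2\delta)^2$. Let $\chi$ be a
function of $t$ which rises from $0$ to $1$ inside $(a,a+2\delta)$. In either
argument,
\[
\chi u_s^n=\Delta_R^{b_s}\big(\chi K_{b_s}u_s^n+[K_{b_s},\chi]u_s^n\big)\,.
\]
We use this identity first in $x$, with $y\in\Oc(a,a+2\delta)$, and then in
$y$. It shows that $u^n_s$ is regular on $\Oc(a,a+3\delta)^2$. For $a=a_0$ and
small $r,\delta$ the supposition holds by (H3), because there
$u^n_s=\Lambda-\zeta H^n_{b_*}$. By induction $u_s^n$ is regular on all slabs.
This proves (a), since $C'$ can be taken arbitrarily large and $a_0$
arbitrarily early.

On a slab around $t=a_1$ one has $\zeta H^n_{b_s}=\zeta H^n_{b_*}$, and
$\Lambda-\zeta H^n_{b_*}$ is regular by (H3). So $\Lambda_{b_s}-\Lambda$, which
does not depend on $n$, is jointly smooth there. Enlarging $C'$, we see that
the bisolution in (b) has jointly smooth Cauchy data on $\{t=a_1\}^2$. It is
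therefore jointly smooth.
\end{proof}

For a compactly supported kernel $L$ and a sufficiently differentiable kernel
$w$, put $\Tr(Lw)\doteq\iint L(x,y)w(y,x)$. We define a one-form on $\Bc$ by
\be\label{e.tau}
\tau_b(X)\doteq\tfrac12\Tr(K_Xw_b)-\int\kappa_b\,\partial_X\mu_g\,,\qquad
w_b\doteq\re(\Lambda_b-H_b^n)\,.
\ee
This is the expectation value of the variation of the action, that is, of the
stress tensor and the Wick square, renormalized as in \cite{Mo2}. It does not
depend on $n$ for large $n$, and it has the following properties.
\begin{itemize}
\item[(T1)] The form $\tau$ is smooth, and $\tau_b(X)=\int\mathsf T_b\cdot X$
with a smooth density $\mathsf T_b$. The value $\mathsf T_b(x)$ is covariantly
determined by the germs of $b$ at $x$ and of $\re\Lambda_b$ at $(x,x)$. The
time orientation does not enter.
\item[(T2)] $\tau_b(\Lie_\xi b)=0$ for compactly supported vector fields $\xi$,
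where $\Lie$ is the Lie derivative.
\item[(T3)] The form $\tau=\tau^\ell$ is affine in $\log\ell$. Put
$\varepsilon\cdot(g,V)\doteq(\varepsilon^{-2}g,\varepsilon^2V)$ and equip
$\varepsilon\cdot b_*$ with $\varepsilon^{d-2}\Lambda$. Then
$\tau^\ell_{\varepsilon\cdot b}(\varepsilon\cdot X)=\tau_b^{\varepsilon\ell}(X)$.
\end{itemize}
Property (T1) follows from Lemma~\ref{l.had}(a) and (H1). For $X=\Lie_\xi b$
one has $\langle\phi,K_X\phi'\rangle=-\langle\xi\phi,K_b\phi'\rangle-\langle
K_b\phi,\xi\phi'\rangle$. So (H4) gives
$\frac12\Tr(K_Xw_b)=-\int(\xi\kappa_b)\mu_g=\int\kappa_b\,\Lie_\xi\mu_g$, which
is (T2). The scaling in (T3) multiplies $K_b$, $\mu_g$, $\kappa_b$ by
$\varepsilon^{2-d}$, $\varepsilon^{-d}$, $\varepsilon^d$. It multiplies $H^n_b$
by $\varepsilon^{d-2}$ and replaces $\ell$ in it by $\varepsilon\ell$. This
proves (T3).

\section{Implementers on Fock space}

From now on $\Lambda$ is the two-point function of a pure quasifree Hadamard
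state for $b_*$. There is thus a real linear map $j:\Dc\to\Hc_1$ with dense
range in the one-particle space, such that $(jf,jh)=\Lambda(f,h)$. Scalar
products are linear in the second entry. The Weyl operators
$W(f)=e^{i\phi(f)}$ act irreducibly on the Fock space over $\Hc_1$, with vacuum
vector $\Omega$. We put $\phi_b(f)\doteq\phi(A_bf)$.

Let $\fG$ be the group generated by the maps $T_b$, $b\in\Bc$. A \emph{smooth
family in} $\fG$ is a finite product of families $T_{b_s}^{\pm1}$. For a single
metric perturbation, the following lemma is essentially due to Strohmaier
\cite{St}. We give a short proof of the version needed here. The dagger denotes
the adjoint for the real part of the scalar product.

\begin{lemma}\label{l.HS}
Let $T_s$ be a smooth family in $\fG$. The kernel
$D_s\doteq\Lambda(T_s\cdot,T_s\cdot)-\Lambda$ is jointly smooth. Each $T_s$
extends to a bounded operator on $\Hc_1$, and $T_s^\dagger T_s-1$ is a smooth
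function of $s$ with values in the Hilbert-Schmidt class.
\end{lemma}

\begin{proof}
One has $T_s=1-L_s\Delta$, where, locally in $s$, the kernels $L_s$ have
support in $C\times C$ for some compact $C$. The operators $L_s$ and
$L_s^{\rm t}$ preserve joint smoothness. In an obvious notation,
$D_{TT'}=D_T(T'\cdot,T'\cdot)+D_{T'}$ and
$D_{T^{-1}}=-D_T(T^{-1}\cdot,T^{-1}\cdot)$. So the first claim follows from
Lemma~\ref{l.had}(b). The kernel $D_s$ is real and symmetric, and it remains to
show that it defines a smooth family of Hilbert-Schmidt forms on $\Hc_1$.

For $v\in\Hc_1$ let $u_v$ be the distribution $f\mapsto(jf,v)$. Its wave front
set lies in $\Nc_+$ by the Cauchy-Schwarz inequality. Moreover,
$u_{jh}=\Lambda h$ and $2\im u_{jh}=\Delta h$. After multiplication by a test
function, $v\mapsto u_v$ is bounded into some Sobolev space, since $\Lambda$ is
locally of finite order. It is therefore a Hilbert-Schmidt map into $H^{-p}$
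for large $p$.

Let $\chi$ rise from $0$ to $1$ between two Cauchy surfaces. Then
$[K,\chi]\Delta f\equiv f$ modulo $K\Ec_0$. Let $\Oc$ be a relatively compact
open neighborhood of $C$. Let $\rho\in\Ec_0$ be equal to $1$ near the points of
$\supp d\chi$ which are causally related to $\overline\Oc$. Put
\[
f_1\doteq\rho\,[K,\chi]\Delta f\,,\qquad f_2\doteq(1-\rho)[K,\chi]\Delta f\,.
\]
Then $\Delta f_2=0$ on $\Oc$, hence $T_sf_2=f_2$, and
\be\label{e.split}
D_s(f,h)=D_s(f_1,h_1)-\langle\Delta f,L_s^{\rm t}\Lambda h_2\rangle
-\langle\Delta h,L_s^{\rm t}\Lambda f_2\rangle\,.
\ee
The map $jf\mapsto f_1$ is Hilbert-Schmidt into $H^{-p}$ for large $p$, and
$\supp f_1\subset\supp\rho$. So the first term has the required property.

The map $jh\mapsto\Lambda h_2=u_{jh}-\Lambda h_1$ extends continuously to
$\Hc_1$. Its values are distributions with wave front set in $\Nc_+$
\cite[Thm.~8.2.13]{Ho}. They are real on $\Oc$, because
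$2\im\Lambda h_2=\Delta h_2$. Real distributions have symmetric wave front
sets, so these values are smooth on $\Oc$. By the closed graph theorem the map
is continuous into $C^\infty(\Oc)$. Thus $jh\mapsto L^{\rm t}_s\Lambda h_2$ is
a smooth family of bounded maps into $H^p$, with values supported in $C$.
Pairing it with the Hilbert-Schmidt map $jf\mapsto\Delta f$, cut off outside a
neighborhood of $C$, settles the other two terms in \eqref{e.split}.
\end{proof}

We recall some facts on bosonic implementers \cite{Sh,Se,DG}. The bounded,
invertible, symplectic maps $T$ on $\Hc_1$ for which $T^\dagger T-1$ is
Hilbert-Schmidt form a connected topological group $\mathrm{Sp}_2$. Each has a
unique unitary implementer $U(T)$ with $(\Omega,U(T)\Omega)>0$, and hence
$U(T^{-1})=U(T)^{-1}$. The vector $U(T)\Omega$ is a positive multiple of
$\exp(\frac12a^*Za^*)\Omega$, where $Z$ is the Cayley transform of
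$TT^\dagger$. It depends smoothly on $Z$, which ranges over the convex set of
symmetric Hilbert-Schmidt operators with $\|Z\|<1$. Two such vectors are never
orthogonal.

By convexity, the scalar product of two such vectors has a smooth real
argument. So there is a continuous real function $\gamma$ on
$\mathrm{Sp}_2\times\mathrm{Sp}_2$ with
\[
U(T)U(T')=e^{i\gamma(T,T')}U(TT')\,,\qquad\gamma(1,1)=0\,.
\]
The cocycle identity holds for $\gamma$ modulo $2\pi$, hence exactly, by
connectedness. We obtain a central extension $\widehat\fG=\fG\times\RR$ and a
unitary representation $\pi$ of it,
\be\label{e.ext}
(T,r)(T',r')\doteq(TT',r+r'+\gamma(T,T'))\,,\qquad
\pi(T,r)\doteq e^{ir}U(T)\,.
\ee
In Sec.~7 it will be essential that this is an extension by $\RR$.

Let $\Vc\doteq\pi(\widehat\fG)\Omega$ and $U_b\doteq U(T_b)$. By
Lemma~\ref{l.HS}, the function $\gamma$ and the vectors $U(T)\Phi$,
$\Phi\in\Vc$, are smooth on smooth families. Moreover, the two-point function
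$\Lambda^\Phi$ of any $\Phi\in\Vc$ is a Hadamard function. We denote the
corresponding quantities of Sec.~4 by $\Lambda_b^\Phi$, $\tau^\Phi$ and
$\mathsf T^\Phi_b$. Note that $\Lambda^\Phi_b$ agrees at late times with the
two-point function of $U_b\Phi$.

\begin{proposition}\label{p.theta}
The smooth real one-form
\be\label{e.theta}
\theta_b(X)\doteq\tau^\Phi_b(X)+i\,(U_b\Phi,\partial_XU_b\Phi)
\ee
on $\Bc$ does not depend on $\Phi\in\Vc$. Its exterior derivative
$\Rc\doteq d\theta$ is
\be\label{e.curv}
\Rc_b(X,Y)=\partial_X\tau_b(Y)-\partial_Y\tau_b(X)+\tfrac12\Tr(K_Xk_Y)\,,
\ee
where $k_Y\doteq\Lambda_bK_Y\Delta^b-\Delta^bK_Y\Lambda_b$ is a smooth kernel.
\end{proposition}

\begin{proof}
Define $k^\Phi_X$ like $k_X$, with $\Lambda_b^\Phi$ in place of $\Lambda_b$.
Then
\be\label{e.k}
k^\Phi_X(f,h)=2\im\langle\Lambda^\Phi_bf,K_X\Lambda^\Phi_bh\rangle\,.
\ee
This kernel is smooth, since two covectors in $\Nc_+$ cannot add up to zero
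\cite[Thm.~8.2.14]{Ho}.

Put $B_s\doteq U_b^{-1}U_{b+sX}$. The curve $B_s\Phi$ consists of Gaussian
vectors, so its derivative at $s=0$ has the form $i\nu^\Phi\Phi+i\Xi_X$. Here
$\nu^\Phi=-i(U_b\Phi,\partial_XU_b\Phi)$ is real, and $\Xi_X$ is a two-particle
vector relative to the Fock vacuum $\Phi$. We differentiate the two-point
function of $\phi_b$ in the state $B_s\Phi$. This is legitimate, since the
vectors $\phi_b(f)\phi_b(h)B_s\Phi$ are locally bounded in $s$ and hence weakly
continuous. By \eqref{e.var} the result is
\be\label{e.Xi}
2\im\big(\Xi_X,\phi_b(f)\phi_b(h)\Phi\big)=k_X^\Phi(f,h)\,,\qquad f,h\in\Dc\,.
\ee
This equation determines $\Xi_X$, because $j\Dc$ is dense in $\Hc_1$.

Let $q_n$ be real symmetric test kernels which tend to the kernel of $K_X$ in
H\"ormander's topology for the conormal bundle of the diagonal. Put
\[
Q_n\doteq\tfrac12\iint q_n(x,y)\big(\phi_b(x)\phi_b(y)-\Lambda_b(x,y)\big)\,.
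\]
Then $(\Phi,Q_n\Phi)\to\tau_b^\Phi(X)-\tau_b^\Omega(X)$. The two-particle
vectors $(Q_n-(\Phi,Q_n\Phi))\Phi$ converge by the wave front condition on
$\Lambda_b^\Phi$; this is the construction of Wick squares in \cite{BFK}. By
Wick's theorem and \eqref{e.k}, their limit satisfies \eqref{e.Xi}, so it
equals $\Xi_X$. Hence, denoting the right hand side of \eqref{e.theta} by
$\theta^\Phi$,
\[
\partial_sB_s\Phi\,|_{s=0}
=i\lim_n\big(Q_n+\tau_b^\Omega(X)-\theta^\Phi\big)\Phi\,.
\]
The scalar product $(B_s\Omega,B_s\Phi)$ is constant, and the $Q_n$ are
symmetric. Differentiation thus gives
$(\theta^\Phi-\theta^\Omega)(\Omega,\Phi)=0$. Since $(\Omega,\Phi)\ne0$, the
first claim follows.

Now take $\Phi=\Omega$. The exterior derivative of $\nu^\Omega$ is
\[
2\im(\partial_XU_b\Omega,\partial_YU_b\Omega)=-2\im(\Xi_Y,\Xi_X)
=-\lim_n2\im(\Xi_Y,Q_n\Omega)=-\tfrac12\Tr(K_Xk_Y)\,,
\]
where \eqref{e.Xi} was used for $Y$. As $\theta=\tau-\nu^\Omega$, this is
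\eqref{e.curv}.
\end{proof}

Compactly supported diffeomorphisms leave $U_b$ unchanged. By (T1) and (T2),
the form $\theta$ is therefore invariant under them and vanishes along their
orbits. For smooth paths $b_s$ and $\psi_s$, with locally uniform supports,
this means that
\be\label{e.basic}
\theta\big(\partial_s(\psi_s^*b_s)\big)=\theta(\partial_sb_s)\,.
\ee

\section{Phase factors and causal factorization}

We look for scattering operators of the form $S(b)=e^{i\Gamma(b)}U_b$ which
satisfy the action principle
\be\label{e.action}
-i\,\big(S(b)\Phi,\partial_XS(b)\Phi\big)=\tau^\Phi_b(X)\,,\qquad\Phi\in\Vc\,.
\ee
By Proposition~\ref{p.theta}, it amounts to the equation $d\Gamma=\theta$.
Solving this equation on $\Bc_t$ leads to our first result.

\begin{theorem}\label{t.curved}
Let $b_*$ be any background in dimension $d>2$, and let $t$ be a Cauchy
temporal function for it. The Fock representation of the Weyl algebra in any
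pure quasifree Hadamard state extends to a representation of $\fA_t$. On smooth
families in $\Bc_t$, the operators $S(b)$ are strongly continuous, the vectors
$S(b)\Phi$, $\Phi\in\Vc$, are smooth, and \eqref{e.action} holds.
\end{theorem}

The proof has two parts. We first show that $\theta$ is closed. Its curvature
is local and annihilates infinitesimal diffeomorphisms. This forces it to
vanish to order $d$ at flat backgrounds, and scaling then shows that it
vanishes everywhere. Afterwards we show that transport with $\theta$ respects
causal factorization. Both parts hold on all of $\Bc$.

\begin{lemma}\label{l.local}
The curvature has the following properties.
\begin{itemize}
\item[(a)] $\Rc_b(X,Y)=0$ if $X$ and $Y$ have disjoint supports.
\item[(b)] $\Rc_b(X,Y)$ is covariantly determined by $X$ and by the germs of
$b$ and $Y$ along $\supp X$. In particular, it depends neither on the ambient
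spacetime nor on the state.
\item[(c)] $\Rc_b(X,\Lie_\xi b)=0$ for all compactly supported vector fields
$\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e.var},
\be\label{e.dL}
\partial_Y\Lambda_b=-\Delta^b_RK_Y\Lambda_b-\Lambda_bK_Y\Delta_A^b\,.
\ee

(a) The causal relation is closed and antisymmetric. By partitions of unity and
the antisymmetry of $\Rc$, we may therefore assume that $\supp X$ does not meet
the causal past of $\supp Y$. Then $\partial_X\Lambda_b$ vanishes near
$(\supp Y)^2$, so $\partial_X\tau_b(Y)=0$. Near $(\supp X)^2$ one may replace
$\Delta_R^b$ by $\Delta^b$ and $\Delta_A^b$ by $-\Delta^b$ in \eqref{e.dL}.
Thus $\partial_Y\Lambda_b=k_Y$ there, and
$\partial_Y\tau_b(X)=\frac12\Tr(K_Xk_Y)$. So \eqref{e.curv} vanishes.

(b) Let $X,Y$ have support in an open, causally convex set $\Oc$. By
\eqref{e.dL}, the right hand side of \eqref{e.curv} is determined by the
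restrictions of $b$ to $\Oc$ and of $\Lambda_b$ to $\Oc^2$. Add to $\Lambda_b$
a smooth, real, symmetric bisolution $w$ on $\Oc^2$. Using transposition, one
finds that the first two terms of \eqref{e.curv} change by
\[
-\Tr(K_Y\Delta^b_RK_Xw)+\Tr(K_X\Delta^b_RK_Yw)=-\Tr(K_Y\Delta^bK_Xw)\,,
\]
and the last one by
\[
\tfrac12\Tr(K_XwK_Y\Delta^b)-\tfrac12\Tr(K_X\Delta^bK_Yw)
=\Tr(K_Y\Delta^bK_Xw)\,.
\]
So the result is the same for all Hadamard functions on $\Oc$. If two
backgrounds agree near a point, then by strong causality that point has
arbitrarily small neighborhoods which are causally convex for both. Part (a)
and a partition of unity reduce the claim to such neighborhoods.

(c) Let $\psi_u$ be the flow of $\xi$ and consider the family
$\psi_u^*(b+sX)$. By \eqref{e.basic}, $\theta(\partial_u)=0$ and
$\theta(\partial_s)$ is independent of $u$. So the pull-back of $\theta$ to
this family is closed.
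\end{proof}

\begin{proposition}\label{p.flat}
The form $\theta$ is closed.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be an open convex neighborhood of the Minkowski metric $\eta$,
consisting of Lorentzian matrices for which $dx^0$ is timelike. Let $X$ have
compact support in $\RR^d$. Let $b$ and $Y$ be given near $\supp X$, with the
metric of $b$ taking values in $\mathcal U$. Cutting off $Y$ and interpolating
$b$ to a fixed Minkowski background, we can define $\Rc_b(X,Y)$. By
Lemma~\ref{l.local}(b) the result does not depend on the cutoffs, and it
suffices to prove that it vanishes. It is smooth on smooth families, and part
(c) of the lemma holds for it with arbitrary smooth $\xi$.

\emph{Step 1: Taylor coefficients.} Let $b^0=(g^0,0)$ with constant
$g^0\in\mathcal U$. For fixed $X$ and smooth $Y_0,\dots,Y_k$ put
\[
\Rc^{(k)}(Y_0;Y_1,\dots,Y_k)\doteq\partial_{s_1}\cdots\partial_{s_k}\,
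\Rc_{b^0+s_1Y_1+\dots+s_kY_k}(X,Y_0)\big|_{s=0}\,.
\]
This multilinear form maps smooth curves to smooth functions, so it is
continuous in each argument \cite[Sec.~2]{KM}. It depends only on the germs of
the $Y_i$ along $\supp X$. By the kernel theorem it is a compactly supported
distribution on $(\RR^d)^{k+1}$.

For $\xi=\partial_\mu$ and $Y=\sum_{i=0}^ks_iY_i$, Lemma~\ref{l.local}(c) reads
$\Rc_{b^0+Y}(X,\partial_\mu Y)=0$. Take $Y_i=y_i\,e^{p_i\cdot x}$ with
constant $y_i$ and $p_i\in\RR^d$, and differentiate once in each $s_i$ at
$s=0$. This gives the vector equation
\[
\sum_{i=0}^kp_i\ \Rc^{(k)}\big(Y_i;(Y_l)_{l\ne i}\big)=0\,.
\]
If $k<d$, the vectors $p_0,\dots,p_k$ are linearly independent on a dense set,
where every coefficient in this sum must vanish. So the Laplace transform of
$\Rc^{(k)}$ is zero, and
\be\label{e.low}
\Rc^{(k)}=0\quad\text{for }k<d\,.
\ee

Next let $Y_0=(y,0)$ with a constant symmetric tensor $y$. Then
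$Y_0=\Lie_\xi b^0$ for a linear vector field $\xi$, so
$\Rc_{b^0+Y}(X,Y_0+\Lie_\xi Y)=0$. Differentiating $d$ times in $Y$ and using
\eqref{e.low} for $k=d-1$, we get
\be\label{e.top}
\Rc^{(d)}(Y_0;Y_1,\dots,Y_d)=0\quad\text{for such }Y_0\,.
\ee

\emph{Step 2: scaling.} For $b=(g,V)$ put
\[
b_{\varepsilon,x}(z)\doteq\big(g_{\mu\nu}(x+\varepsilon z),\,
\varepsilon^2V(x+\varepsilon z)\big)\,,
\]
and define $X_{\varepsilon,x}$, $Y_{\varepsilon,x}$ in the same way. For
$\varepsilon>0$ this is the pull-back by $z\mapsto x+\varepsilon z$, followed
by the scaling of (T3). The last term in \eqref{e.curv} is scale invariant and
independent of $\ell$, so (T3) holds for $\Rc$ as well. Let $\chi$ be a test
function with integral $1$. Inserting
$X=\varepsilon^{-d}\int dx\,\chi((\cdot-x)/\varepsilon)X$, we obtain for small
$\varepsilon>0$
\be\label{e.scale}
\Rc_b^{\varepsilon\ell}(X,Y)=\varepsilon^{-d}\int dx\
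\Rc^\ell_{b_{\varepsilon,x}}(\chi X_{\varepsilon,x},Y_{\varepsilon,x})\,,
\ee
where $x$ ranges over a fixed compact neighborhood of $\supp X$.

The arguments on the right are smooth at $\varepsilon=0$. Write
$b_{\varepsilon,x}=b_{0,x}+\varepsilon b'_{\varepsilon,x}$ and
$Y_{\varepsilon,x}=Y_{0,x}+\varepsilon Y'_{\varepsilon,x}$, and consider the
smooth function
\[
(u,\varepsilon,x)\mapsto\Rc^\ell_{b_{0,x}+ub'_{\varepsilon,x}}
\big(\chi X_{\varepsilon,x},\,Y_{0,x}+uY'_{\varepsilon,x}\big)\,.
\]
Both $b_{0,x}$ and $Y_{0,x}$ are constant in $z$ and have no potential term. By
\eqref{e.low} and \eqref{e.top}, the $u$-derivatives of this function of order
at most $d$ vanish at $u=0$. It is therefore $O(u^{d+1})$, uniformly in
$(\varepsilon,x)$. Putting $u=\varepsilon$ in \eqref{e.scale} gives
$\Rc_b^{\varepsilon\ell}(X,Y)=O(\varepsilon)$. The left hand side is affine in
$\log\varepsilon$, so it vanishes for all $\varepsilon>0$.
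\end{proof}

Let $b_s$ be a smooth path. A lift $z_s=(T_{b_s},r_s)\in\widehat\fG$ is called
\emph{horizontal} if $\dot r_s=\theta(\dot b_s)$. Two horizontal lifts which
agree at one point agree everywhere. For any smooth path $z$ in $\widehat\fG$
and fixed $s$ we put
\[
\nu(z;\Phi)\doteq-i\,\big(\pi(z_s)\Phi,\partial_s\pi(z_s)\Phi\big)\,,
\qquad\Phi\in\Vc\,.
\]
By Proposition~\ref{p.theta}, a lift is horizontal if and only if
$\nu(z;\Phi)=\tau^\Phi_{b_s}(\dot b_s)$ for one, and then for every,
$\Phi\in\Vc$. Since $\pi(z_s)\pi(z'_{s'})\Phi$ is jointly smooth in $(s,s')$,
\be\label{e.nu}
\nu(zz';\Phi)=\nu(z;\pi(z')\Phi)+\nu(z';\Phi)\,,\qquad
\nu(z^{-1};\Phi)=-\nu(z;\pi(z)^{-1}\Phi)\,.
\ee

\begin{lemma}\label{l.hor}
Let $b_{ij}(s)$ be a smooth path of causal quadruples with fixed surface
$\Sigma$. If $z_{10},z_{00},z_{01}$ are horizontal lifts of
$b_{10},b_{00},b_{01}$, then $z_{10}z_{00}^{-1}z_{01}$ is a horizontal lift of
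$b_{11}$.
\end{lemma}

\begin{proof}
The product $z$ is a lift by \eqref{e.Tfac}. With
$\Psi\doteq\pi(z_{00}^{-1}z_{01})\Phi$, equations \eqref{e.nu} give
\[
\nu(z;\Phi)=\int\big(\mathsf T^\Psi_{b_{10}}\cdot\dot b_{10}
-\mathsf T^\Psi_{b_{00}}\cdot\dot b_{00}
+\mathsf T^\Phi_{b_{01}}\cdot\dot b_{01}\big)\,.
\]
In the past of $\Sigma$, the density $\mathsf T^\Phi_b$ is determined by $\Phi$
and by the restriction of $b$ to that region. So the first two terms cancel
there, and the third equals $\mathsf T^\Phi_{b_{11}}\cdot\dot b_{11}$.

In the future of $\Sigma$, the density is determined by the restriction of $b$
and by the ray of $U_b\Phi$. We have $\pi(z_{00})\Psi=\pi(z_{01})\Phi$ and
$\pi(z_{10})\Psi=\pi(z)\Phi$. So the last two terms cancel there, and the first
equals $\mathsf T^\Phi_{b_{11}}\cdot\dot b_{11}$. Hence
$\nu(z;\Phi)=\tau^\Phi_{b_{11}}(\dot b_{11})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.curved}]
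For $b\in\Bc_t$ let $\Gamma_t(b)$ be the integral of $\theta$ along the segment
from $b_*$ to $b$. By Proposition~\ref{p.flat} and Stokes' theorem,
$d\Gamma_t=\theta$. So $\hS_t(b)\doteq(T_b,\Gamma_t(b))$ is horizontal along
every smooth path in $\Bc_t$.

Given a causal quadruple in $\Bc_t$, move $b_{1j}$ along the segment to
$b_{0j}$, for $j=0,1$ simultaneously. Segments are defined pointwise on $M$, so
by Lemma~\ref{l.cauchy}(b) the quadruple stays causal, with the same surface.
By Lemma~\ref{l.hor} both sides of
\be\label{e.fact}
\hS_t(b_{11})=\hS_t(b_{10})\,\hS_t(b_{00})^{-1}\hS_t(b_{01})
\ee
are horizontal along this path. They agree at its end, hence everywhere.

Lemma~\ref{l.lin} now applies to $S(b)\doteq\pi(\hS_t(b))$. Smoothness on $\Vc$
and \eqref{e.action} hold by construction. Strong continuity follows from
$S(b)W(f)\Omega=W(T_bf)S(b)\Omega$, since the vectors $W(f)\Omega$ are total.
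\end{proof}

\section{Poincar\'e covariance}

Let now $M=\RR^d$ and $b_*=(\eta,m^2)$, and let $\Lambda$ be the vacuum
two-point function. It defines a pure quasifree Hadamard state for all $m\ge0$
and $d>2$. The full Poincar\'e group acts by operators $U(\lambda)$ which fix
$\Omega$ and satisfy $U(\lambda)\phi(f)U(\lambda)^{-1}=\phi(\lambda_*f)$. They
are antiunitary if $\lambda$ reverses time. We write $\lambda b$ for the
transported background, time oriented as $b_*$ at infinity, and put
$F_\lambda[\phi]\doteq F[\phi\circ\lambda]$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $m\ge0$ and $d>2$. The vacuum representation of the Weyl algebra extends,
on the same Fock space, to a representation of the algebra $\fA$ of all at most
quadratic perturbations with globally hyperbolic metric. It has the following
properties.
\begin{itemize}
\item[(a)] $U(\lambda)S(F)U(\lambda)^{-1}$ equals $S(F_\lambda)$ if the
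Poincar\'e transformation $\lambda$ preserves the direction of time, and
$S(F_\lambda)^{-1}$ if it reverses it.
\item[(b)] $S(c,\psi^*f,\psi^*b)=S(c,f,b)$ for every compactly supported
diffeomorphism $\psi$.
\item[(c)] On smooth families in $\Bc$, the operators $S(b)$ are strongly
continuous, the vectors $S(b)\Phi$, $\Phi\in\Vc$, are smooth, and the action
principle \eqref{e.action} holds.
\end{itemize}
\end{theorem}

We make no assumption on the topology of $\Bc$, so we cannot obtain a primitive
of $\theta$ by integrating from $b_*$. Instead we proceed in three steps. We
first show that $\theta$ is invariant under time reflection. We then define the
phase of $b$ through the double of $b$, which is diffeomorphic to an element of
$\Bc_{x^0}$. Finally we reduce causal factorization to \eqref{e.fact}.

Let $\vartheta_a$ be the reflection in the plane $x^0=a$ and
$\Theta_a\doteq U(\vartheta_a)$. The reflection exchanges retarded and advanced
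propagators, so $T_{\vartheta_ab}=\vartheta_aT_b^{-1}\vartheta_a$. For
$z=(T,r)\in\widehat\fG$ put
\[
z^a\doteq(\vartheta_aT^{-1}\vartheta_a,\,r)\,.
\]
The normalization of $U(T)$ implies $\pi(z^a)=\Theta_a\pi(z)^{-1}\Theta_a$.
Hence $(zz')^a=z'^az^a$. Indeed, the required identity for $\gamma$ holds
modulo $2\pi$ on $\mathrm{Sp}_2$, and so exactly, by connectedness. For the
same reason $\gamma$ is invariant under conjugation by time preserving
Poincar\'e transformations.

\begin{lemma}\label{l.inv}
For smooth paths $b_s$ in $\Bc$ and $\lambda_s$ in the full Poincar\'e group,
$\theta(\partial_s(\lambda_sb_s))=\theta(\partial_sb_s)$.
\end{lemma}

\begin{proof}
If $\lambda$ preserves time, then $U_{\lambda b}=U(\lambda)U_bU(\lambda)^{-1}$.
So $\theta$ is invariant under $\lambda$, by (T1) and the invariance of the
vacuum.

Next let $z$ be a horizontal lift of $b_s$, and put
$\Psi\doteq\pi(z)^{-1}\Theta_a\Phi\in\Vc$. Since $\Theta_a$ is antiunitary,
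\eqref{e.nu} gives
\[
\nu(z^a;\Phi)=-\nu(z^{-1};\Theta_a\Phi)=\nu(z;\Psi)=\tau_b^\Psi(\dot b)\,.
\]
At late times $\Lambda^\Psi_b$ is the two-point function of $\Theta_a\Phi$. So
it is everywhere the complex conjugate of the mirror image of
$\Lambda^\Phi_{\vartheta_ab}$. By (T1),
$\tau_b^\Psi(\dot b)=\tau^\Phi_{\vartheta_ab}(\vartheta_a\dot b)$. Thus $z^a$
is horizontal, which means that $\theta$ is invariant under $\vartheta_a$.

For fixed $b$, the pull-back of $\theta$ by $\lambda\mapsto\lambda b$ is now a
closed, left invariant one-form on the Poincar\'e group. It therefore
annihilates all commutators in the Lie algebra. These span the Lie algebra for
$d>2$, so $\theta$ vanishes along the orbits.
\end{proof}

A \emph{timed background} is a pair $e=(b,t)$, where $b\in\Bc$ and $t$ is a
temporal function for $b$ which equals $x^0$ outside a compact set. By
Lemma~\ref{l.time} every $b\in\Bc$ admits such functions. They form a convex
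set and are Cauchy temporal by Lemma~\ref{l.cauchy}(a). The support of $e$ is
the union of the supports of $b-b_*$ and $t-x^0$. If the support of $e_2$ lies
after, and that of $e_1$ before, some plane $x^0=\mathrm{const}$, we put
\[
e_2\st e_1\doteq(b_1+b_2-b_*,\ t_1+t_2-x^0)\,.
\]
This is a timed background by Lemma~\ref{l.cauchy}(a). The mirror image of $e$
is $e^a\doteq(\vartheta_ab,\,2a-t\circ\vartheta_a)$.

The vector field $\nabla t/g(\nabla t,\nabla t)$ equals $\partial_0$ outside a
compact set. Its flow lines define a diffeomorphism $\psi_e$ of $\RR^d$ which
maps $\partial_0$ to this field, satisfies $t\circ\psi_e=x^0$, and is the
identity at early times. It is also the identity for large $|\bx|$. At late
times it has the form
\[
\psi_e(x^0,\bx)=(x^0,\varphi(e)\bx)
\]
with a compactly supported diffeomorphism $\varphi(e)$ of $\RR^{d-1}$, which we
call the \emph{monodromy} of $e$. Following the flow lines, one finds
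\be\label{e.mon}
\varphi(e_2\st e_1)=\varphi(e_2)\varphi(e_1)\,,\qquad
\varphi(e^a)=\varphi(e)^{-1}\,.
\ee
Time translations do not change the monodromy, so the monodromies form a group.
If $\varphi(e)=1$, then $\psi_e$ has compact support, and
$[e]\doteq\psi_e^*b$ belongs to $\Bc_{x^0}$. By \eqref{e.mon} this applies to
every double $e^a\st e$.

\medskip\noindent
\textbf{Definition:} Given $b\in\Bc$, choose a timed background $e=(b,t)$ and a
plane $x^0=a$ after its support. Let $\hS(b)=(T_b,\Gamma(b))$ be the lift $z$
of $T_b$ which satisfies
\be\label{e.def}
z^az=\hS_{x^0}([e^a\st e])\,.
\ee

\medskip
Both sides lie over $T_{\vartheta_ab}T_b$, by \eqref{e.Tfac} and the
diffeomorphism invariance of the scattering maps. Adding $r$ to the second
component of $z$ adds $2r$ to that of $z^az$. So \eqref{e.def} has exactly one
solution. We also write $\hS(e)$ for $\hS(b)$.

\begin{lemma}\label{l.def}
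The element $\hS(b)$ does not depend on $t$ and $a$. The function $\Gamma$ is
smooth, satisfies $d\Gamma=\theta$ and extends $\Gamma_{x^0}$. It is invariant
under all compactly supported diffeomorphisms.
\end{lemma}

\begin{proof}
Let $(e_s,a_s)$ be a smooth path of data as in the definition. Let $z_s$ be the
horizontal lift of $b_s$ which solves \eqref{e.def} at $s=0$. By
Lemma~\ref{l.inv}, $z_s^{a_s}$ is horizontal. By Lemma~\ref{l.hor}, applied
locally in $s$ with $b_{00}=b_*$, the product $z_s^{a_s}z_s$ is a horizontal
lift of the double. By \eqref{e.basic} it is then a horizontal lift of
$[e_s^{a_s}\st e_s]$, as is the right hand side of \eqref{e.def}. So $z_s$
solves \eqref{e.def} for all $s$.

Any two choices of $(t,a)$ for a fixed $b$ are connected: one increases $a$ and
interpolates $t$ linearly. This proves independence of the choices. In a smooth
family $b_s$, one choice serves for all $s$ near a given value. This proves
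smoothness and $d\Gamma=\theta$. Since $\Gamma(b_*)=0$ and $\Bc_{x^0}$ is
connected, $\Gamma$ extends $\Gamma_{x^0}$.

Finally, let $\psi$ have compact support, and choose the plane $x^0=a$ after
that support as well. The double of $\psi^*e$ is the pull-back of $e^a\st e$ by
the compactly supported diffeomorphism $\psi\vartheta_a\psi\vartheta_a$. Such a
pull-back does not change $[e^a\st e]$. Since $T_{\psi^*b}=T_b$, equation
\eqref{e.def} is the same for $b$ and $\psi^*b$.
\end{proof}

In particular, equation \eqref{e.def} can now be written as
\be\label{e.double}
\hS(e^a\st e)=\hS(e)^a\,\hS(e)\,.
\ee

\begin{lemma}\label{l.mult}
One has $\hS(e_2\st e_1)=\hS(e_2)\hS(e_1)$. Moreover, $\Gamma$ is invariant
under the full Poincar\'e group.
\end{lemma}

\begin{proof}
Let the plane $x^0=a_1$ separate the supports, and put $e\doteq e_2\st e_1$.
For large $a$,
\[
e^a\st e=e_1^a\st(e_2^a\st e_2)\st e_1\,.
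\]
The diffeomorphism $\psi_{e_2^a\st e_2}$ has compact support in the slab
$a_1<x^0<2a-a_1$. Pulling back by it replaces the middle factor by
$e'\doteq([e_2^a\st e_2],x^0)$ and does not affect the outer factors. So
$\hS(e^a\st e)=\hS(e_1^a\st e'\st e_1)$ and $\hS(e')=\hS(e_2)^a\hS(e_2)$.

Now move the background of $e'$ along the segment in $\Bc_{x^0}$ to $b_*$. Its
support stays in the slab. By two applications of Lemma~\ref{l.hor}, both sides
of
\[
\hS(e_1^a\st e'\st e_1)=\hS(e_1)^a\,\hS(e')\,\hS(e_1)
\]
are horizontal along this path. They agree at its end by \eqref{e.double},
hence everywhere. With $z\doteq\hS(e_2)\hS(e_1)$ we thus have
$\hS(e^a\st e)=z^az$. The solution of \eqref{e.def} is unique, so $z=\hS(e)$.

Comparing this product rule with \eqref{e.double} gives $\hS(e^a)=\hS(e)^a$,
that is, $\Gamma(\vartheta_ab)=\Gamma(b)$ for large $a$. By Lemma~\ref{l.inv}
and $d\Gamma=\theta$, the function $\Gamma$ is invariant under the identity
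component of the Poincar\'e group. A spatial reflection preserves
$\Gamma_{x^0}$ and $\gamma$ and commutes with the operations in \eqref{e.def},
so it preserves $\Gamma$ as well. Invariance under the full group follows.
\end{proof}

\begin{proposition}\label{p.fac}
For every causal quadruple in $\Bc$,
\[
\hS(b_{11})=\hS(b_{10})\,\hS(b_{00})^{-1}\hS(b_{01})\,.
\]
\end{proposition}

\begin{proof}
Choose timed backgrounds $e_{ij}=(b_{ij},t_{ij})$ as in Lemma~\ref{l.glue}, and
put $\varphi_{ij}\doteq\varphi(e_{ij})$. The flow up to the common zero set of
the $t_{ij}$ depends only on $j$, and the subsequent flow only on $i$. Hence
$\varphi_{ij}=\varphi_{i0}\,\varphi_{00}^{-1}\varphi_{0j}$. Since the
monodromies form a group, there are timed backgrounds $e_i^+$ at late and
$e_j^-$ at early times with
\[
\varphi(e_i^+)=\varphi_{i0}^{-1}\,,\qquad
\varphi(e_j^-)=\varphi_{0j}^{-1}\varphi_{00}\,.
\]
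All four products $e'_{ij}\doteq e_i^+\st e_{ij}\st e_j^-$ then have trivial
monodromy.

Following the flow from early times, we see that $\psi_{e'_{ij}}$ and
$[e'_{ij}]$ do not depend on $i$ in the region $x^0\le\delta$, with $\delta$ as
in Lemma~\ref{l.glue}. As the monodromies are trivial, we may equally follow
the flow backwards from late times. So they do not depend on $j$ in the region
$x^0\ge-\delta$. Thus the $[e'_{ij}]$ form a causal quadruple in $\Bc_{x^0}$,
to which \eqref{e.fact} applies. By Lemmas \ref{l.def} and \ref{l.mult},
\[
\hS_{x^0}([e'_{ij}])=\hS(e'_{ij})=\hS(e_i^+)\,\hS(b_{ij})\,\hS(e_j^-)\,.
\]
On inserting this into \eqref{e.fact}, the factors $\hS(e_i^+)$ and
$\hS(e_j^-)$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $S(b)\doteq\pi(\hS(b))=e^{i\Gamma(b)}U_b$. By Proposition~\ref{p.fac} and
Lemma~\ref{l.lin}, formula \eqref{e.lin} defines a representation of $\fA$.
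Part (c) follows from $d\Gamma=\theta$, as in Theorem~\ref{t.curved}.

For $F=(0,0,b)$, part (a) follows from the covariance of $U_b$ and the
invariance of $\Gamma$. It extends to all $F$ by \eqref{e.lin}. For a time
reflection one uses $\Theta_aW(f)^{-1}\Theta_a=W(\vartheta_{a*}f)$ and the fact
that the reflection exchanges the two expressions in \eqref{e.lin}.

For (b), Lemma~\ref{l.def} gives $S(\psi^*b)=S(b)$. The exponent in
\eqref{e.lin} is invariant, and $A_{\psi^*b}\psi^*f=K\psi^*\Delta_A^bf$ differs
from $A_bf$ by an element of $K\Ec_0$.
\end{proof}

The theorem answers the question of \cite[Sec.~6]{BF2}. If $S'(b)$ is any
Poincar\'e covariant choice of implementers, the phases $\beta(b)$ defined by
$S(b)=\beta(b)S'(b)$ are Poincar\'e invariant, and they remove the phases from
\eqref{e.fac}. For $S'(b)=U_b$ one has $\beta=e^{i\Gamma}$.

\section{Conclusions}

On Minkowski space, the quadratic dynamical algebra has a covariant vacuum
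representation, with no condition on the compactly supported kinetic
perturbations beyond global hyperbolicity. The translations are those of the
free field and so satisfy the spectrum condition. If $F$ has support in a
double cone, then $S(F)$ commutes with the Weyl operators of its spacelike
complement. By Araki's duality theorem \cite{Ar}, it thus belongs to the local
von Neumann algebra of the free field. Part (b) of Theorem~\ref{t.main}
includes diffeomorphisms which are not isotopic to the identity. In this sense
the scalar field has neither local nor global gravitational anomalies on
$\Bc$.

On a general spacetime we have represented the algebras $\fA_t$. The form
$\theta$ is closed on all of $\Bc$ there too, but our proof of its exactness
uses a time reflection which preserves the state. The representation of the
whole algebra $\fA$ on spacetimes without such a symmetry is not settled here.
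Perturbations of degree higher than two are also outside the scope of the
method.

\appendix
\section{Appendix}

We prove here the geometric facts used in the main text. We rely on the
theorems of Bernal and S\'anchez \cite{BS}: a globally hyperbolic spacetime has
smooth spacelike Cauchy surfaces, and each of them is the zero set of a Cauchy
temporal function.

\begin{lemma}\label{l.cauchy}
Let $b=(g,V)\in\Bc$.
\begin{itemize}
\item[(a)] Let $t$ be Cauchy temporal for $g$. Let $g'$ be a Lorentzian metric
with a temporal function $t'$, such that $(g',t')=(g,t)$ outside a compact set.
Then $t'$ is Cauchy temporal for $g'$, so $g'$ is globally hyperbolic.
\item[(b)] Let $\Sigma$ be a smooth spacelike Cauchy surface for $b$. If
$b'\in\Bc$ agrees with $b$ near the closed past, or near the closed future, of
$\Sigma$, then $\Sigma$ is a Cauchy surface for $b'$.
\item[(c)] Let $C_\pm$ be compact, with $C_+\cap J_-(C_-)=\emptyset$ for $b$.
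There is a smooth spacelike Cauchy surface $\Sigma$ for $b$ with $C_+$ strictly
after and $C_-$ strictly before it. If $\supp X\subset C_+$,
$\supp Y\subset C_-$ and $b_{ij}\doteq b+iX+jY\in\Bc$, then the $b_{ij}$ form a
causal quadruple with surface $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On a compact neighborhood of the exceptional set, $t'$ is bounded and $dt'$
has a positive lower bound on future causal vectors of unit Riemannian length.
So a causal curve of $g'$ has finite total length there. An inextendible one
therefore stays outside the exceptional set near both of its ends. These ends
are inextendible causal curves of $g$, along which $t'=t$ tends to $\pm\infty$.

(b) The time orientations agree on the half in question, which is connected and
not compact. So causal curves of $b'$ cross $\Sigma$ only from its past to its
future. By global hyperbolicity, an inextendible one eventually leaves every
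compact set at both ends. Its ends are thus causal for $b$, so it begins before
$\Sigma$ and ends after it.

(c) The closed sets $J_+(C_+)$ and $J_-(C_-)$ are disjoint. The complement of
their union is open and causally convex, hence globally hyperbolic. Every
inextendible causal curve meets it in a nonempty interval, and this piece is
inextendible in it. So any smooth spacelike Cauchy surface of the complement
serves as $\Sigma$. The last claim follows from (b).
\end{proof}

The remaining two lemmas concern Minkowski space.

\begin{lemma}\label{l.time}
Let $t'$ be a temporal function for $b\in\Bc$, and let $C$ be compact. There is
a temporal function for $b$ which is a positive multiple of $t'$ on $C$ and
equals $x^0$ outside a compact set.
\end{lemma}

\begin{proof}
Put $u_\pm\doteq x^0\pm\frac12\sqrt{1+\bx^2}$. The sets
$C_R\doteq\{|u_+|\le R,\ |u_-|\le R\}$ are compact. Choose $R$ such that the
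interior of $C_R$ contains $C$ and a compact set outside which $b$ agrees with
$b_*$, time orientation included. Let $p$ be smooth, with $p=0$ on $[-R,R]$,
$p'>0$ elsewhere, and $p(u)=u$ for $|u|\ge2R$. Put
$h\doteq\frac12(p(u_+)+p(u_-))$. Then $h=0$ on $C_R$, the difference $h-x^0$ is
bounded, and $|\nabla_\bx h|\le\frac12\partial_0h$. Moreover, $\partial_0h>0$
outside $C_R$ and $\partial_0h\ge\frac12$ outside $C_{2R}$.

Let $0\le\chi\le1$ be a test function equal to $1$ near the origin, and put
$h_L\doteq x^0+\chi(x/L)(h-x^0)$. For large $L$ one has $h_L=h$ near $C_{2R}$.
Outside $C_{2R}$, the differential $dh_L$ differs by $O(1/L)$ from a convex
combination of $dh$ and $dx^0$. So $h_L$ is temporal outside $C_R$ for large
$L$.

Finally, let $\rho$ be a test function equal to $1$ near $C_R$, and put
$t\doteq h_L+\varepsilon\rho\,t'$ with $\varepsilon>0$. In the interior of
$\{\rho=1\}$ this function is temporal. The rest of $\supp\rho$ is a compact
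set on which $h_L$ is temporal, so $t$ is temporal there for small
$\varepsilon$.
\end{proof}

\begin{lemma}\label{l.glue}
For every causal quadruple there are timed backgrounds $e_{ij}=(b_{ij},t_{ij})$
and some $\delta>0$ with the following properties. The sets
$\{t_{ij}\le\delta\}$ and $\{t_{ij}\ge-\delta\}$ do not depend on $i,j$. On the
first, $e_{0j}=e_{1j}$, and on the second, $e_{i0}=e_{i1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.time} to a temporal function of $b_{00}$ with zero set
$\Sigma$. This gives a timed background $(b_{00},t)$ and some $\delta>0$ such
that $t>4\delta$ on $\supp(b_{10}-b_{00})$ and $t<-4\delta$ on
$\supp(b_{01}-b_{00})$. Put $t_{00}\doteq t$, and let $(b_{10},t')$ be any
timed background.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta]$ and
to $1$ on $[2\delta,\infty)$. Choose a smooth function $p>0$ with $0<p'\le1$,
with $p'=1$ on $[3\delta,\infty)$, and with $(\chi p)'<1$ on
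$(-\infty,2\delta]$. On the last interval one may take a small multiple of the
exponential function. Put $q(u)\doteq u-\chi(u)p(u)$. Then $q'\ge0$ everywhere,
$q'>0$ up to $2\delta$, and $q'=0$ from $3\delta$ on. Define
\[
t_{10}\doteq q(t)+\chi(t)\,p(t')\,,\qquad
dt_{10}=\big(q'(t)+\chi'(t)p(t')\big)\,dt+\chi(t)p'(t')\,dt'\,.
\]
The two coefficients are nonnegative and never both zero. The first vanishes
for $t\ge3\delta$, and on $\{t\le3\delta\}$ the function $t$ is temporal for
$b_{10}$. So $t_{10}$ is temporal for $b_{10}$. It equals $t$ wherever $t'=t$,
hence it equals $x^0$ outside a compact set. It also equals $t$ on
$\{t\le\delta\}$, and it exceeds $\delta$ elsewhere.

The function $t_{01}$ is constructed in the same way with time reversed. Then
$t_{11}\doteq t_{10}+t_{01}-t$ equals $t_{01}$ on $\{t\le\delta\}$ and $t_{10}$
on $\{t\ge-\delta\}$, so it is temporal for $b_{11}$.
\end{proof}

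\begin{thebibliography}{99}\small

\bibitem{AP} I.M. Anderson, J. Pohjanpelto, Variational principles for
differential equations with symmetries and conservation laws II. Polynomial
differential equations, Math. Ann. \textbf{301} (1995) 627--653.

\bibitem{Ar} H. Araki, Von Neumann algebras of local observables for free
scalar field, J. Math. Phys. \textbf{5} (1964) 1--13.

\bibitem{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem{BS} A.N. Bernal, M. S\'anchez, On smooth Cauchy hypersurfaces and
Geroch's splitting theorem, Commun. Math. Phys. \textbf{243} (2003) 461--470;
Further results on the smoothability of Cauchy hypersurfaces and Cauchy time
functions, Lett. Math. Phys. \textbf{77} (2006) 183--197.

\bibitem{BDFR} R. Brunetti, M. D\"utsch, K. Fredenhagen, K. Rejzner, The
unitary Master Ward Identity: time slice axiom, Noether's theorem and
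anomalies, Ann. Henri Poincar\'e \textbf{24} (2023) 469--539.

\bibitem{BFK} R. Brunetti, K. Fredenhagen, M. K\"ohler, The microlocal spectrum
condition and Wick polynomials of free fields on curved spacetimes, Commun.
Math. Phys. \textbf{180} (1996) 633--652.

\bibitem{BF1} D. Buchholz, K. Fredenhagen, A C*-algebraic approach to
interacting quantum field theories, Commun. Math. Phys. \textbf{377} (2020)
947--969.

\bibitem{BF2} D. Buchholz, K. Fredenhagen, Dynamical C*-algebras and kinetic
perturbations, Ann. Henri Poincar\'e \textbf{22} (2021) 1001--1033,
arXiv:2008.02034.

\bibitem{DM} D.-A. Deckert, F. Merkl, A perspective on external field QED,
arXiv:1510.03890.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Mathematics of Quantization
and Quantum Fields}, Cambridge University Press, 2013, Ch.~11.

\bibitem{Di} J. Dimock, Scalar quantum field in an external gravitational
field, J. Math. Phys. \textbf{20} (1979) 2549--2555.

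\bibitem{FSW} S.A. Fulling, M. Sweeny, R.M. Wald, Singularity structure of the
two-point function in quantum field theory in curved spacetime, Commun. Math.
Phys. \textbf{63} (1978) 257--264.

\bibitem{HW} S. Hollands, R.M. Wald, Conservation of the stress tensor in
perturbative interacting quantum field theory in curved spacetimes, Rev. Math.
Phys. \textbf{17} (2005) 227--311.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1990.

\bibitem{KW} B.S. Kay, R.M. Wald, Theorems on the uniqueness and thermal
properties of stationary, nonsingular, quasifree states on spacetimes with a
bifurcate Killing horizon, Phys. Rep. \textbf{207} (1991) 49--136.

\bibitem{KM} A. Kriegl, P.W. Michor, \emph{The Convenient Setting of Global
Analysis}, American Mathematical Society, 1997.

\bibitem{LM} E. Langmann, J. Mickelsson, Scattering matrix in external field
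problems, J. Math. Phys. \textbf{37} (1996) 3933--3953.

\bibitem{Mo1} V. Moretti, Proof of the symmetry of the off-diagonal
Hadamard/Seeley-deWitt's coefficients in $C^\infty$ Lorentzian manifolds by a
``local Wick rotation'', Commun. Math. Phys. \textbf{212} (2000) 165--189.

\bibitem{Mo2} V. Moretti, Comments on the stress-energy tensor operator in
curved spacetime, Commun. Math. Phys. \textbf{232} (2003) 189--221.

\bibitem{Ra} M.J. Radzikowski, Micro-local approach to the Hadamard condition
in quantum field theory on curved space-time, Commun. Math. Phys. \textbf{179}
(1996) 529--553.

\bibitem{SV} H. Sahlmann, R. Verch, Microlocal spectrum condition and Hadamard
form for vector-valued quantum fields in curved spacetime, Rev. Math. Phys.
\textbf{13} (2001) 1203--1246.

\bibitem{SZ} A. Schenkel, J. Zahn, Global anomalies on Lorentzian space-times,
Ann. Henri Poincar\'e \textbf{18} (2017) 2693--2714.

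\bibitem{Se} G. Segal, Unitary representations of some infinite dimensional
groups, Commun. Math. Phys. \textbf{80} (1981) 301--342.

\bibitem{Sh} D. Shale, Linear symmetries of free boson fields, Trans. Amer.
Math. Soc. \textbf{103} (1962) 149--167.

\bibitem{St} A. Strohmaier, An analytic approach to the stress energy tensor in
quantum field theory, arXiv:2508.00487.

\bibitem{Wa} R.M. Wald, Existence of the S-matrix in quantum field theory in
curved space-time, Ann. Phys. \textbf{118} (1979) 490--510.

\end{thebibliography}
\end{document}
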